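# A short construction of large cellular covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Göbel, Rodríguez and Strüngmann proved that every rigid cotorsion-free module with no nonzero maps to $\aleph_0$-free modules has arbitrarily large cellular covers. Their proof uses a version of Shelah's general Black Box. We give a short, self-contained proof of their full theorem, for the same rings and cardinals. All generators of the cover are written down at once, each with one undetermined scalar. Rigidity then reduces to making every equation of a row-finite linear system fail.

## 1. Introduction

We work in the setting of [GRS, §2] and [GT]. Let $R$ be a commutative ring with $1\neq0$, and let $\mathbb S=\{s_0,s_1,\dots\}$ be a countable multiplicatively closed subset containing $1$. The words *torsion-free*, *reduced* and *pure* refer to $\mathbb S$, and $\widehat M$ denotes the $\mathbb S$-adic completion of $M$.

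A module $M$ is *cotorsion-free* if it is torsion-free and reduced and $\operatorname{Hom}(\widehat R,M)=0$. (The first two conditions are implicit in [GRS], where such a module is treated as a pure submodule of its completion.) As in [GRS], the ring $R$ is assumed cotorsion-free throughout.

A torsion-free module is *$\aleph_0$-free* if every finite subset, equivalently every submodule of finite rank, lies in a pure free submodule. A map $\pi:G\to H$ is a *cellular cover* if $\varphi\mapsto\pi\varphi$ is a bijection $\operatorname{End}(G)\to\operatorname{Hom}(G,H)$.

The main theorem of [GRS], Theorem 4.4 in the 2009 preprint, is the following.

**Theorem 1 (Göbel–Rodríguez–Strüngmann).** *Let $\kappa$ be a cardinal with $\kappa^{\aleph_0}>|R|$. Let $H$ be a cotorsion-free module with $\operatorname{End}(H)=R$ and $|H|\le\kappa$. Then there is a cotorsion-free module $G$ of size $\kappa^{\aleph_0}$ with the following properties.*

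1. *There is a submodule $K\subseteq G$ with $G/K=H$.*
2. *For each $\varphi\in\operatorname{End}(G)$ there is a unique $r\in R$ with $(\varphi-r)K=0$. Thus $\varphi-r$ induces a map $H\to G$.*
3. *If $\operatorname{Hom}(H,M)=0$ for every $\aleph_0$-free $M$, then $\operatorname{End}(G)=R$ and $\operatorname{Hom}(G,K)=0$.*
4. *$\operatorname{Hom}(G,H)=R\pi$, where $\pi:G\to H$ is the quotient map.*

*In particular, under the hypothesis of 3, $\pi$ is a cellular cover.*

### Previous work

Arbitrarily large cellular covers were constructed for a prescribed kernel by Buckner and Dugas [BD], and for particular cokernels by Farjoun, Göbel, Segev and Shelah [FGSS] and by Fuchs and Göbel [FG].

The only proof of Theorem 1 known to me is that of [GRS], which follows the method of Corner and Göbel [CG]. It uses:

- a general Black Box with traps, norms and two stationary sets, stated there without proof;
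- an extension lemma for partial homomorphisms;
- two step lemmas that kill unwanted maps;
- a transfinite chain of modules, with a further lemma showing that later steps do not revive maps killed earlier.

Later realization theorems for endomorphism rings, such as [GHS] and [AGS], achieve higher degrees of freeness by heavier combinatorics.

### What is new

The contribution of this paper is a proof that needs none of the items in this list. It gives the following statement, which also allows $|R|=\lambda$ and assumes nothing about $\operatorname{End}(H)$.

**Theorem 2.** *Let $\lambda=\lambda^{\aleph_0}$ be an infinite cardinal, and let $H$ be cotorsion-free, with $|R|,|H|\le\lambda$. There is an exact sequence*
$$0\longrightarrow K\xrightarrow{\ \iota\ }G\xrightarrow{\ \pi\ }H\longrightarrow0$$
*such that $G$ is cotorsion-free, $\aleph_0$-free and of size $\lambda$, the module $K$ contains a free module of rank $\lambda$, and*
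$$\operatorname{Hom}(K,G)=R\iota,\qquad \operatorname{Hom}(K,H)=0.$$

The idea is to correct each generator of $G$ only by a term $\xi x$, where $\xi\in\widehat R$ and $x$ has finite support. The structure of $G$ can then be read off from coordinates, whatever the scalars $\xi$ are (Lemma 4). Moreover, each requirement involves only finitely many scalars, so an elementary lemma meets all requirements simultaneously (Lemma 3).

Several ingredients are classical. Adjoining corrected branch elements inside a completion is the technique of [CG] and [GRS]. Letting a branch record the values of a map on its own nodes is Shelah's "simple black box" [Sh, §1]; here it is the one-line recursion (7). Lemma 3 combines B. H. Neumann's covering lemma [N] with a standard closing-off argument. All of these are proved where they are used. We quote only the following basic facts.

### Completions

See [GT, Chapter 1]. Put $q_n=s_0\cdots s_{n-1}$. Let $M$ be torsion-free and reduced. Then $\widehat M=\varprojlim M/q_nM$ is a torsion-free, reduced, complete $\widehat R$-module of size at most $|M|^{\aleph_0}$. It contains $M$ as a pure dense submodule. A pure submodule carries the induced topology. Homomorphisms are continuous and extend to completions.

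In particular, every homomorphism $\widehat R\to\widehat M$ has the form $\zeta\mapsto\zeta m$. So a submodule $N\subseteq\widehat M$ is cotorsion-free if and only if $\widehat Rm\subseteq N$ implies $m=0$.

A free module $F$ with basis $X$ is cotorsion-free, because $R$ is. An element of $\widehat F$ is determined by its coordinates at the elements of $X$, which lie in $\widehat R$. Its *support* is the set of basis elements at which its coordinate is nonzero.

## 2. Making linear equations fail

**Lemma 3.** *Let $F$ be cotorsion-free and let $J$ be a set. Let $(a_{ij})_{i,j\in J}$ be a matrix with entries in $F$, with finitely many nonzero entries in each row, and with $a_{ii}\ne0$ for all $i$. Given $u_i\in\widehat F$ for $i\in J$, there are $\xi_j\in\widehat R$ such that*
$$u_i+\sum_{j\in J}\xi_ja_{ij}\notin F\qquad\text{for all } i\in J.$$

*Proof.* **One unknown.** We first show that finitely many conditions of the form $u+\zeta a\notin F$, with $u\in\widehat F$ and $0\ne a\in F$, have a common solution $\zeta\in\widehat R$.

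The set of $\zeta$ violating one such condition is empty or a coset of the submodule $A=\{\zeta:\zeta a\in F\}$. This submodule has infinite index. Indeed, $\widehat R/A$ embeds in $\widehat F/F$, so it is torsion-free. If it were finite, each $s\in\mathbb S$ would permute it, and some $s^n$ with $n\geq1$ would act as the identity. Then $\widehat R(1-s^n)a\subseteq F$, so $a=s^na$. Thus $a\in\bigcap_{s}sF=0$, a contradiction.

It remains to see that finitely many cosets of subgroups of infinite index cannot cover $\widehat R$ (Neumann's lemma). Suppose they do, and take such a cover involving as few distinct subgroups as possible. Let $A$ be one of them. Some coset of $A$ does not occur in the cover, so it is covered by the cosets of the other subgroups. By translation, every coset of $A$ is covered by finitely many cosets of the other subgroups. So $A$ can be eliminated, contradicting minimality.

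**The general case.** Call $D\subseteq J$ *closed* if $i\in D$ and $a_{ij}\ne0$ imply $j\in D$. Since rows are finite, every index lies in a countable closed set. Well-order the countable closed sets, and delete from each one the elements of its predecessors. This partitions $J$ into a well-ordered sequence of countable blocks. If $a_{ij}\neq0$, then $j$ lies in the block of $i$ or in an earlier block. Now well-order $J$ block by block, giving each block order type at most $\omega$.

Let $\ell(i)$ be the last $j$ with $a_{ij}\ne0$. Since $a_{ii}\ne0$, we have $i\le\ell(i)$, so $i$ and $\ell(i)$ lie in the same block. Hence for each $j$ there are only finitely many rows $i$ with $\ell(i)=j$. Choose the $\xi_j$ recursively. At stage $j$, the only undetermined scalar in these finitely many rows is $\xi_j$, and the first part provides a value satisfying all of them. ∎

## 3. The construction

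Let $\lambda$ and $H$ be as in Theorem 2. Take a set $T$ of size $\lambda$, and let $F$ be free on
$$X=T\sqcup\{b_h:h\in H\}.$$
Define $\pi:F\to H$ by $\pi(T)=0$ and $\pi(b_h)=h$. Let $L\subseteq F$ be its kernel, so that $T\subseteq L$. Extend $\pi$ to a map $\widehat F\to\widehat H$. Put $C=\widehat F\oplus\widehat H$, and regard $\widehat F$ as its first summand. Each of $L$, $F$, $\widehat F$ and $C$ has size $\lambda$.

### The generators

Let $I$ be the set of all sequences
$$i=(x,z,c_0,c_1,\dots)\qquad\text{with } x\in L\text{ and } z,c_0,c_1,\ldots\in C.$$
There are $\lambda$ finite sequences of the form $(x,z,c_0,\dots,c_{n-1})$ with $n\ge0$. Label them by distinct elements of $T$. For $i$ as above, let $e_{i,n}$ be the label of $(x,z,c_0,\dots,c_{n-1})$. Then
$$e_{i,n}\ne e_{j,m}\ \text{ if } n\ne m,\qquad\quad e_{i,n}\ne e_{j,n}\ \text{ for all large } n \text{ if } i\neq j. \tag{1}$$
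Put
$$x_i=x,\qquad z_i=z,\qquad v_i=\sum_n q_ne_{i,n}\in\widehat F,\qquad y_i=\sum_nq_nc_n\in C.$$
One should think of $i$ as the guess that a homomorphism sends $x_i$ to $z_i$ and $v_i$ to $y_i$.

Given scalars $\xi_i\in\widehat R$ for $i\in I$, to be chosen below, set
$$g_i=v_i+\xi_ix_i.$$
Let $G$ be the pure closure of $F+\sum_iRg_i$ in $\widehat F$. Thus $g\in\widehat F$ lies in $G$ if and only if
$$sg=f+\sum_jr_jg_j \tag{2}$$
for some $s\in\mathbb S$, $f\in F$ and $r_j\in R$. Here and below, almost all $r_j$ are zero.

By continuity, $\pi(g_i)=0$. Since $H$ is pure in $\widehat H$, it follows that $\pi(G)=H$. Let $K$ be the kernel of $\pi:G\to H$. It is pure in $\widehat F$ and contains $L$ and all the $g_i$. In particular it contains the free module on $T$. Clearly $|G|=\lambda$.

Finally, let $W$ be the set of elements of $\widehat F$ that have all but finitely many coordinates in $R$. This is a pure submodule of $\widehat F$ which does not depend on the $\xi_i$. It contains $F$ and all the $g_i$, so $G\subseteq W$.

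**Lemma 4.** *The following hold for every choice of the $\xi_i$.*

*(a) If $g\in G$ and $\widehat Rg\subseteq W$, then $g\in F$. In particular, every element of $G$ of finite support lies in $F$.*

*(b) $G$ is cotorsion-free.*

*(c) $G$ is $\aleph_0$-free.*

*Proof.* (a) Write $g$ as in (2) and fix $j$. By (1), the $e_{j,n}$-coordinate of $sg$ is $q_nr_j$ for all large $n$. Let $\zeta\in\widehat R$. Since $\zeta sg\in W$, we have $q_n\zeta r_j\in R$ for large $n$, and so $\zeta r_j\in R$ by purity. Thus $\widehat Rr_j\subseteq R$, which forces $r_j=0$. Hence $sg\in F$, and therefore $g\in F$.

(b) If $\widehat Rg\subseteq G$, then (a) applies to every element of $\widehat Rg$. So $\widehat Rg\subseteq F$, and $g=0$.

(c) Write finitely many given elements of $G$ as in (2). Let $j,k$ range over the finitely many indices that occur. Choose $m$ so large that the $e_{j,m}$ are distinct and lie outside the supports of all the elements $f$ and $x_k$ involved. Let $F'$ be the span of the elements of $X$ other than these $e_{j,m}$. Write $\xi_j=t_j+q_m\xi'_j$ with $t_j\in R$ and $\xi_j'\in\widehat R$, and put
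$$g'_j=\sum_{n\ge m}\frac{q_n}{q_m}e_{j,n}+\xi'_jx_j.$$
Then $g_j-q_mg'_j\in F'$, so $g'_j\in G$.

The $e_{k,m}$-coordinate of $g'_j$ is $1$ if $k=j$ and $0$ otherwise. Hence $N=F'\oplus\bigoplus_jRg'_j$ is a free submodule of $G$. To see that it is pure, suppose $sg=f'+\sum_j r_jg'_j$ with $g\in G$ and $f'\in F'$. The $e_{j,m}$-coordinate shows that $r_j=sr'_j$ with $r'_j\in R$. Then $g-\sum_j r'_jg'_j\in F'$, because $F'$ is pure in $\widehat F$. So $g\in N$.

Finally, $N$ contains all the $f$ and $g_j$ involved, so by purity it contains the given elements. ∎

### The scalars

We single out two types of index.

**Type A.** There is $\zeta\in\widehat R$ with $y_i+\zeta z_i\notin W\oplus H$. Let $\xi_i$ be such a $\zeta$.

**Type B.** The index $i$ is not of type A, we have $z_i\in F$ and $y_i\in\widehat F$, and there are $s\in\mathbb S$ and $r_j\in R$ such that
$$w:=sy_i-\sum_jr_jv_j\ \text{ has finite support,}\qquad\text{and}\qquad sz_i\ne r_ix_i. \tag{3}$$

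For indices of neither type put $\xi_i=0$. For each $i$ of type B, fix one choice of $s$ and $(r_j)$ as in (3), and impose the condition
$$w+\xi_i\,sz_i-\sum_j\xi_j\,r_jx_j\notin F. \tag{4}$$
The unknowns here are the $\xi_j$ with $j$ of type B, since all other scalars have been fixed. Each condition involves finitely many unknowns, with coefficients in $F$. The coefficient of $\xi_i$ in the $i$-th condition is $sz_i-r_ix_i\ne0$. By Lemma 3 we can satisfy all the conditions (4) simultaneously. This completes the definition of $G$.

With this choice,
$$y_i+\xi_iz_i\notin G\oplus H\qquad\text{for every } i\text{ of type A or B.} \tag{5}$$
For type A this holds because $G\subseteq W$. For type B, the element $y_i+\xi_iz_i$ lies in $\widehat F$, so if (5) failed it would lie in $G$. Then $s(y_i+\xi_iz_i)-\sum_jr_jg_j$ would lie in $G$ too. But this is the left side of (4), which has finite support and is not in $F$. That contradicts Lemma 4(a).

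## 4. Proof of Theorem 2

It remains to show that every homomorphism $\varphi:K\to G\oplus H$ is a scalar multiple of the inclusion $\iota:K\to G\subseteq G\oplus H$. This gives both $\operatorname{Hom}(K,G)=R\iota$ and $\operatorname{Hom}(K,H)=0$.

Each $g_i$ is the limit of elements $\sum_{n<m}q_ne_{i,n}+t_mx_i$ of $L$, where $t_m\in R$ and $t_m\to\xi_i$. Since $K$ is pure in $\widehat F$, this is also a limit in $K$. By continuity,
$$\varphi(g_i)=\sum_nq_n\varphi(e_{i,n})+\xi_i\varphi(x_i)\qquad\text{in } C. \tag{6}$$

**Claim.** *For every $x\in L$ we have $\varphi(x)\in F$, and $s\varphi(x)\in Rx$ for some $s\in\mathbb S$.*

To prove this, define $i=(x,z,c_0,c_1,\dots)\in I$ by
$$z=\varphi(x),\qquad c_n=\varphi(e_{i,n}). \tag{7}$$
This is a valid recursion, because $e_{i,n}$ depends only on $x,z,c_0,\dots,c_{n-1}$. By (6),
$$y_i+\xi_iz=\varphi(g_i)\in G\oplus H.$$
So by (5), $i$ is of neither type.

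As $i$ is not of type A, we have $y_i+\widehat Rz\subseteq W\oplus H$, and hence $\widehat Rz\subseteq W\oplus H$. The $H$-component of $z$ is therefore zero, since $H$ is cotorsion-free. Lemma 4(a) now gives $z\in F$. Since $x$ was arbitrary, $\varphi(L)\subseteq F$.

In particular all $c_n$ lie in $F$. So $y_i\in\widehat F$ and $y_i+\xi_iz\in G$. Write $s(y_i+\xi_iz)=f+\sum_jr_jg_j$ as in (2). Then
$$sy_i-\sum_jr_jv_j=f+\sum_j\xi_jr_jx_j-\xi_isz$$
has finite support. As $i$ is not of type B, we must have $sz=r_ix$. This proves the Claim.

Now fix $e\in T$. By the Claim, $\varphi(e)=re$ for some $r\in R$. Replacing $\varphi$ by $\varphi-r\iota$, we may assume $\varphi(e)=0$, and we must show that $\varphi=0$.

Let $x\in L$ have $e$-coordinate $0$. The Claim, applied to $x$ and to $x+e$, gives
$$s\varphi(x)=tx,\qquad s'\varphi(x)=t'(x+e)$$
for some $s,s'\in\mathbb S$ and $t,t'\in R$. By the first equation, $\varphi(x)$ has $e$-coordinate $0$. The second then gives $t'=0$, and so $\varphi(x)=0$. Such elements $x$, together with $e$, generate $L$. Hence $\varphi(L)=0$, and by (6) also $\varphi(g_j)=0$ for all $j$.

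Finally, write any $g\in K$ as in (2). Applying $\pi$ shows that $f\in L$. Thus $s\varphi(g)=0$, and so $\varphi(g)=0$. ∎

## 5. Proof of Theorem 1

Apply Theorem 2 with $\lambda=\kappa^{\aleph_0}$. This gives a cotorsion-free module $G$ of the required size with property 1.

Every $\varphi\in\operatorname{End}(G)$ agrees on $K$ with a scalar $r$. This scalar is unique because $K$ contains a copy of $R$. This is property 2.

Every map $G\to H$ vanishes on $K$, so it is $\pi$ followed by an element of $\operatorname{End}(H)=R$. This is property 4.

Now assume that $\operatorname{Hom}(H,M)=0$ for all $\aleph_0$-free $M$. Since $G$ is $\aleph_0$-free, the map $H\to G$ induced by $\varphi-r$ is zero. Hence $\operatorname{End}(G)=R$. A map $G\to K$ is then a scalar $r$ with $rH=0$, and $\operatorname{End}(H)=R$ forces $r=0$. This is property 3.

Under the same hypothesis, the map $\operatorname{End}(G)\to\operatorname{Hom}(G,H)$, $\varphi\mapsto\pi\varphi$, is onto by property 4 and has kernel $\operatorname{Hom}(G,K)=0$. So $\pi$ is a cellular cover. ∎

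## References

[AGS] M. Asgharzadeh, M. Golshani, S. Shelah, *Representing a ring as the endomorphism ring of an abelian group*, arXiv:2609.06577.

[BD] J. Buckner, M. Dugas, *Co-local subgroups of abelian groups*, in: Abelian Groups, Rings, Modules, and Homological Algebra, Chapman & Hall/CRC, 2006.

[CG] A. L. S. Corner, R. Göbel, *Prescribing endomorphism algebras, a unified treatment*, Proc. London Math. Soc. (3) 50 (1985), 447–479.

[FGSS] E. D. Farjoun, R. Göbel, Y. Segev, S. Shelah, *On kernels of cellular covers*, Groups Geom. Dyn. 1 (2007), 409–419.

[FG] L. Fuchs, R. Göbel, *Cellular covers of abelian groups*, Results Math. 53 (2009), 59–76.

[GHS] R. Göbel, D. Herden, S. Shelah, *Prescribing endomorphism algebras of $\aleph_n$-free modules*, J. Eur. Math. Soc. 16 (2014), 1775–1816.

[GRS] R. Göbel, J. L. Rodríguez, L. Strüngmann, *Cellular covers of cotorsion-free modules*, Fund. Math. 217 (2012), 211–231; arXiv:0906.4183. Numbering and descriptions refer to the preprint dated September 16, 2009.

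[GT] R. Göbel, J. Trlifaj, *Approximations and Endomorphism Algebras of Modules*, de Gruyter, 2006.

[N] B. H. Neumann, *Groups covered by permutable subsets*, J. London Math. Soc. 29 (1954), 236–248.

[Sh] S. Shelah, *Black Boxes*, arXiv:0812.0656.
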